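\documentclass[twocolumn, nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Observable trajectories, local interactions and the pseudo-classical Dirac electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a constrained Hamiltonian particle model admits a local first-order coupling to vacuum electromagnetic fields, with nonzero charge, if and only if its gauge orbits project to curves in space-time. The same criterion holds for gravity. The non-Grassmann model of the Dirac electron fails this test. For that model we construct an exactly gauge-invariant interaction with an arbitrary smooth electromagnetic field, which is local and reproduces the Dirac constraint to any prescribed order in $\hbar$. To leading order its observables obey the Bargmann-Michel-Telegdi equations. The minimal Dirac constraint gives $g=-1$, and $g=2$ requires a definite Pauli term.
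\end{abstract}

\maketitle

\section{Introduction}
A gauge symmetry can deprive a classical particle of its trajectory. Deriglazov \cite{D1} called such models pseudo-classical mechanics (pCM). His main example is a non-Grassmann model of the Dirac electron \cite{D2}, in which {\it Zitterbewegung} is pure gauge. In \cite{D1} this model is coupled to a uniform electromagnetic field, and variables obeying the Bargmann-Michel-Telegdi (BMT) equations \cite{BMT} with $g=2$ are found up to terms $O(\hbar^2)$. In a non-uniform field the Dirac and mass-shell constraints cease to commute. It was proposed in \cite{D2} to restore the symmetry by adding terms of order $\hbar^2$ and higher. To our knowledge this has not been carried out.

The difficulty is known in other models. Lyakhovich, Segal and Sharapov \cite{LSS} noted that the first-class constraints of their model do not survive the interaction, even with non-minimal terms, and passed to a version with second-class constraints and an unambiguous trajectory. The Frenkel electron of \cite{DPM} is also of the latter type; see \cite{KLee} for a recent comparison of massive models. Kaparulin and Lyakhovich \cite{KL} showed that the gauge-equivalent paths of a spinning particle fill a world sheet. Kaparulin and Retuntsev \cite{KR} coupled such a particle to a general field in three dimensions by evaluating the field at the center of mass, away from the particle. These works leave two questions open. Can any model without a trajectory interact locally with a general field? Can the Dirac constraint be kept together with the gauge symmetry?

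In Section 2 we answer the first question in the negative, for all regular models and all vertices with finitely many derivatives (Theorem 1). In Section 3 we show that the interaction of \cite{D1} has a gauge-dependent gyromagnetic ratio even in a uniform field. We then answer the second question in the affirmative, to every order in $\hbar$ (Theorem 2). Section 4 discusses the physical picture and the limits of the results.

The first proof combines the standard consistency condition for interactions \cite{BH} with a test field of Aharonov-Bohm type \cite{AB}. The second adapts Kruskal's theory of nearly periodic systems \cite{Kr,BS} and Moser's deformation method \cite{Mo}. We put $c=1$ and $\eta^{\mu\nu}=(-,+,+,+)$.

\section{Local interactions and observable trajectories}
\noindent{\bf Models and couplings.} Consider an action
\begin{equation}\label{S0}
S_0=\int d\tau\,\big(\theta_i(z)\dot z^i-e^aT_a(z)\big)
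\end{equation}
on a finite-dimensional phase space with symplectic form $d\theta$ and a given map $z\mapsto x^\mu(z)$ to Minkowski space. The independent constraints $T_a$ may be of either class. We assume that $d\theta$ has constant rank on the constraint surface $\Sigma$. Its kernel $K$ is tangent to the gauge orbits, and the solutions of (\ref{S0}) are exactly the curves lying in one orbit. Put
\begin{equation}
r(z)=\dim dx(K_z).
\end{equation}
If $r=1$, the path in space-time is fixed up to reparametrization. If $r\ge2$, there is no observable trajectory.

A {\it local coupling} is a functional $S_1=\int V d\tau$, where $V$ is linear in $A_\mu$ and finitely many of its derivatives at $x(\tau)$. The coefficients are arbitrary smooth functions of $z$, $e^a$ and finitely many of their $\tau$-derivatives. Electromagnetic gauge invariance means that on free solutions
\begin{equation}\label{Q}
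V[df]=\frac{d}{d\tau}Q_f ,
\end{equation}
with $Q_f$ linear and local in $f$ in the same sense. The conserved quantity $q=Q_{f=1}$ is the electric charge.

For gravity we replace $A_\mu$ by the metric perturbation $h_{\mu\nu}$, and (\ref{Q}) by $V[{\cal L}_\xi\eta]=dQ_\xi/d\tau$. For Killing vectors $\xi$ the $Q_\xi$ are conserved. In a generally covariant theory they are the momentum and angular momentum.

We call the coupling {\it consistent} if every solution of $S_0$ on a compact interval can be corrected at order $\alpha$ to a solution of $S_0+\alpha S_1$. We require this only for smooth vacuum fields, that is, for solutions of the source-free Maxwell or linearized Einstein equations.

\medskip\noindent{\bf Theorem 1.} {\it
(i) Let $r(z)\ge2$. On every solution passing through $z$ with $\dot x\neq0$, any consistent local electromagnetic coupling has $q=0$, and any consistent local gravitational coupling has $Q_\xi=0$ for all ten Killing vectors.

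(ii) Let $r\le1$ on $\Sigma$. Then there is a consistent local electromagnetic coupling with any given $q$. If the model is Poincar\'e invariant, there is also a consistent local gravitational coupling whose $Q_\xi$ are its Poincar\'e charges.}

\medskip\noindent{\it Step 1. Two equivalent paths.} Let $z_0(\tau)$ be the solution, with $z_0(0)=z$. Choose a vector field in $K$ whose projection at $z$ is not parallel to $\dot x(0)$, and let $\Gamma_t$ be its flow. The map $(\tau,t)\mapsto x(\Gamma_tz_0(\tau))$ embeds a small square as a surface in space-time.

The conormal plane of this surface at $x(z)$ contains a non-null covector $n$, since a Lorentzian space has no totally null planes. After shrinking the square, we can therefore choose a smooth function $\Phi$ on $\mathbb R^4$ that vanishes on the surface, with $d\Phi$ so close to $n$ that it is nowhere null.

Take a small bump function $\beta(\tau)$ supported inside the square, with $\beta(0)\neq0$. The curves
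\begin{equation}
z_\sigma(\tau)=\Gamma_{\sigma\beta(\tau)}z_0(\tau),\qquad 0\le\sigma\le1,
\end{equation}
are solutions and coincide near the ends of the $\tau$-interval. Let $C$ be the union of the space-time arcs of $z_0$ and $z_1$. It is compact, and $\Phi=0$ on $C$.

\medskip\noindent{\it Step 2. The difference of currents does not radiate.} Let ${\cal H}$ be the second variation of $S_0$ at $z_\sigma$, with the multipliers included among the variables. It is a symmetric operator, and it annihilates the compactly supported variation $\partial_\sigma z_\sigma$. Consistency provides a correction $\zeta$ with ${\cal H}\zeta=-\delta S_1/\delta z$. Hence, for every vacuum field,
\begin{equation}
\frac{d}{d\sigma}S_1[z_\sigma;A]=-\langle\partial_\sigma z_\sigma,{\cal H}\zeta\rangle=0 .
\end{equation}
So the distribution
\begin{equation}
\langle j,A\rangle=S_1[z_1;A]-S_1[z_0;A],
\end{equation}
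which is supported on $C$, vanishes on all vacuum fields. These include the pure gauges, so $\partial_\mu j^\mu=0$.

Let $G_\pm$ be the retarded and advanced inverses of $\Box$, and $\Delta=G_+-G_-$. The fields $F_\pm=d(G_\pm j)$ satisfy $\partial^\mu F_{\pm\mu\nu}=j_\nu$. For a test two-form $B$,
\begin{equation}\label{pair}
\langle F_+-F_-,B\rangle=2\langle j^\nu,\Delta\,\partial^\mu B_{\mu\nu}\rangle=0,
\end{equation}
because $\Delta\,\partial^\mu B_{\mu\nu}$ is a smooth vacuum potential in the Lorenz gauge. Thus $F_+=F_-$. Its support lies in both the causal future and the causal past of $C$, and so is compact.

\medskip\noindent{\it Step 3. The field vanishes off $C$.} We use Holmgren's theorem in the following form (\cite{Ho}, Theorem 8.6.5). Suppose a distribution $U$ satisfies $\Box U=0$ near a point of its support, and a smooth function with nonzero gradient has a local maximum on ${\rm supp}\,U$ at that point. Then this gradient is null.

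Off $C$ we have $\Box F_+=0$. A positive maximum of $\Phi$ or of $-\Phi$ on the compact set ${\rm supp}\,F_+$ would be attained off $C$, contradicting the theorem. So $\Phi=0$ on the support. Every point of the support is then a maximum point of $\Phi$, and a second use of the theorem gives
\begin{equation}\label{supp}
{\rm supp}\,F_+\subset C .
\end{equation}

\noindent{\it Step 4. The charge vanishes.} Choose coordinates $(t,\vec\rho\,)$ in a small cylinder around $x(z_1(0))$ that meets $C$ only in its axis $\vec\rho=0$, a segment of the path of $z_1$. Let $f(t)$ rise from 0 to 1 inside the cylinder, in the direction of increasing $\tau$. Let $w(|\vec\rho\,|)$ equal 1 near the axis and 0 near the side wall.

For the compactly supported potential $A=w\,df$, Eq.~(\ref{Q}) gives $\langle j,A\rangle=q$. On the other hand, $\langle j,A\rangle=-\frac12\langle F_+,dA\rangle=0$ by (\ref{supp}), since $dA$ vanishes near $C$. So $q=0$ on $z_1$, and hence on $z_0$.

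\medskip\noindent{\it Step 5. Gravity.} The same construction gives a conserved symmetric distribution $\Theta^{\mu\nu}$, supported on $C$ and vanishing on vacuum fields. Let $h_\pm$ be the trace reverse of $G_\pm\Theta$. Then ${\cal G}[h_\pm]=-\Theta/2$, where ${\cal G}$ is the linearized Einstein tensor.

Pair the linearized Riemann tensor of $h_+-h_-$ with a test tensor $B^{\mu\alpha\nu\beta}$ having the same symmetries. The result is a multiple of $\langle\Theta,h\rangle$, where $h$ is the trace reverse of $\Delta\,\partial_\alpha\partial_\beta B^{\mu\alpha\nu\beta}$. This $h$ is a vacuum field in the harmonic gauge, so the pairing vanishes. The curvature of $h_+$ therefore has compact support. It obeys the wave equation off $C$, so by Step 3 it vanishes off $C$.

For a Killing vector $\xi$, now take $h=w\,{\cal L}_{f\xi}\eta$, which has compact support. Then
\begin{equation}
Q_\xi=\langle\Theta,h\rangle=-2\langle h_+,{\cal G}[h]\rangle .
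\end{equation}
The support of ${\cal G}[h]$ lies in a shell of topology $S^2\times\mathbb R^2$ that is disjoint from $C$. The shell is simply connected and $h_+$ has zero curvature there, so $h_+={\cal L}_\zeta\eta$ on it for some distribution $\zeta$. The Bianchi identity for ${\cal G}[h]$ gives $Q_\xi=0$. This proves (i).

\medskip\noindent{\it Step 6. The converse.} Let $p_\mu$, $J^{\mu\nu}$ be the Poincar\'e charges, and $S^{\mu\nu}=J^{\mu\nu}-x^\mu p^\nu+x^\nu p^\mu$. Take the usual vertices
\begin{equation}
V=qA_\rho\dot x^\rho,\quad
V=\tfrac12\big(p^\nu h_{\nu\rho}+S^{\mu\nu}\partial_\mu h_{\nu\rho}\big)\dot x^\rho .
\end{equation}
They have $Q_f=qf$ and $Q_\xi=p\cdot\xi+\frac12S^{\mu\nu}\partial_\mu\xi_\nu$.

Each vertex is a one-form $\theta_1=b_\rho(x,p,J)dx^\rho$ evaluated on $\dot z$. Since $p$ and $J$ are constant on a gauge orbit and $r\le1$, the form $d\theta_1$ vanishes on the orbit. This is exactly the component along $K$ of the equation for the correction $\zeta$, taken tangent to $\Sigma$. The remaining components are linear ordinary differential equations for $\zeta$ modulo $K$, and algebraic equations for the multipliers. They can always be solved, which proves (ii). $\blacksquare$

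\medskip\noindent{\bf Massless particles.} Call a Poincar\'e-invariant model with covariant $x^\mu$ {\it elementary} if the Poincar\'e generators together with $K$ span $T\Sigma$. The non-localizability of such models at zero mass is well known \cite{So,HO}. Theorem 1 turns it into a classical relative of the Weinberg-Witten theorem \cite{WW}.

\medskip\noindent{\bf Corollary.} {\it An elementary model with $p^2=0$ and nonzero Pauli-Lubanski vector (nonzero helicity or continuous spin) has no consistent local coupling to gravity, and none to electromagnetism with $q\ne0$.}

\medskip
Indeed, a generator that leaves $(p,J)$ fixed at $z$ is $d\theta$-orthogonal there to all generators, so it belongs to $K_z$. Translation along $p$ is one such generator. To find another, put the origin at $x(z)$ and choose a null frame $p,\bar p,n_1,n_2$ in which
\begin{equation}
J=\sigma_1\,n_1\wedge n_2+\sigma_2\,\bar p\wedge n_1+p\wedge b .
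\end{equation}
The Pauli-Lubanski vector is nonzero exactly when $(\sigma_1,\sigma_2)\ne(0,0)$. The null rotation $Ba=p\,(n_1a)-n_1(pa)$ fixes $p$ and changes $J$ by $p\wedge a_0$, where $a_0=\sigma_1n_2-\sigma_2\bar p+Bb$. Translation by $a_0$ cancels this change. Since $Bb$ lies in the span of $p$ and $n_1$, the vector $a_0$ is not parallel to $p$. Hence $r\ge2$, and Theorem 1 applies.

\section{Non-Grassmann Dirac electron in an external field}
\noindent{\bf The model.} The spin variables of \cite{D1} are $\omega^A,\pi^A$, $A=(\mu,5)$, with metric $(-,+,+,+,-)$. They obey $\omega^2+a_4=\pi^2+a_3=\omega\pi=0$, with $a_3,a_4>0$. We take these constraints, and the gauge symmetry they contain, into account by using only the quantities
\begin{equation}
\ell^{AB}=\frac{\omega^A\pi^B-\omega^B\pi^A}{\epsilon},\qquad\epsilon=\frac\hbar2,
\end{equation}
which commute with them. These run over the six-dimensional contractible orbit ${\cal O}=SO_0(2,3)/(SO(2)\times SO(3))$, on which
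\begin{equation}\label{orb}
\ell^{[AB}\ell^{CD]}=0,\qquad\tfrac12\ell_{AB}\ell^{AB}=\lambda^2\equiv a_3a_4/\epsilon^2 .
\end{equation}
We keep $\lambda$ fixed, with $0<\lambda<1$; for $\lambda\ge1$ the constraints below leave no spin. The vector $v^\mu=\ell^{5\mu}$ and the mechanical momentum $P^\mu$ are taken future timelike.

The symplectic form is $\Omega=d\theta$, where
\begin{equation}
\theta=(P_\mu+qA_\mu)dx^\mu+\epsilon\vartheta,
\end{equation}
and $d\vartheta$ is the symplectic form of ${\cal O}$. Thus $\{x^\mu,P_\nu\}=\delta^\mu_\nu$, $\{P_\mu,P_\nu\}=qF_{\mu\nu}$, and
\begin{multline}
\epsilon\{\ell^{AB},\ell^{CD}\}=\eta^{AC}\ell^{BD}-\eta^{AD}\ell^{BC}\\-\eta^{BC}\ell^{AD}+\eta^{BD}\ell^{AC}.
\end{multline}
We write $X_f=\{\,\cdot\,,f\}$, so that $i_{X_f}\Omega=-df$, and $F\cdot\ell=F_{\mu\nu}\ell^{\mu\nu}$. The mass-shell and Dirac constraints are
\begin{align}
T&=\tfrac12(P^2+m^2)-\tfrac{q\epsilon}2F\cdot\ell,\\
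D&=\epsilon(Pv+m)-\tfrac{\kappa q\epsilon^2}{4m}F\cdot\ell .
\end{align}
We have allowed for a Pauli term with constant coefficient $\kappa$. The Hamiltonian of \cite{D1} is $e_1T+e_2D$ with $\kappa=0$ and $q=-e$.

The flow $X\equiv X_D$ reads
\begin{align}
\dot x^\mu&=\epsilon v^\mu,\nonumber\\
\dot P_\mu&=\epsilon qF_{\mu\nu}v^\nu+\tfrac{\kappa q\epsilon^2}{4m}\partial_\mu F\cdot\ell,\nonumber\\
\dot v^\mu&=-\ell^{\mu\nu}P_\nu+\tfrac{\kappa q\epsilon}{2m}F^\mu{}_\nu v^\nu,\label{flow}\\
\dot\ell^{\mu\nu}&=P^\mu v^\nu-P^\nu v^\mu+\tfrac{\kappa q\epsilon}{2m}[F,\ell]^{\mu\nu},\nonumber
\end{align}
where $[\,,]$ is the matrix commutator. Put $M=\sqrt{-P^2}$ and $u=P/M$, and decompose
\begin{equation}
v=Eu+y,\qquad\ell^{\mu\nu}=s^{\mu\nu}-k^\mu u^\nu+k^\nu u^\mu,
\end{equation}
with $y$, $k$, $s$ orthogonal to $u$. The spin tensor is $\epsilon s^{\mu\nu}$. The first equation in (\ref{orb}) gives
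\begin{equation}\label{pl}
Es^{\mu\nu}=y^\mu k^\nu-y^\nu k^\mu .
\end{equation}

Equations (\ref{flow}) have the form
\begin{equation}\label{X}
X=MR+\epsilon X_1+\epsilon^2X_2 .
\end{equation}
Here $R$ fixes $x,P,E,s$ and acts by $Ry=-k$, $Rk=y$. It generates the $2\pi$-periodic rotation of $\ell$ in the plane of $u$ and the fifth axis. At fixed $u$ it is the Hamiltonian vector field of $-E$ on ${\cal O}$. We denote the average of any tensor field over this rotation by $\langle\,\cdot\,\rangle$. Since $R(k^\mu k^\nu)=y^\mu k^\nu+k^\mu y^\nu$, Eq.~(\ref{pl}) implies
\begin{equation}\label{avg}
\langle y\rangle=\langle k\rangle=0,\qquad\langle y^\mu k^\nu\rangle=\tfrac12Es^{\mu\nu}.
\end{equation}

For $F=0$ the constraints say $M=m$ and $E=1$. The observable position of \cite{D1} is $\tilde x=x-\epsilon k/M$. The projection of $K$ is spanned by $u$ and $y$. By (\ref{orb}), $y^2+k^2\ge1-\lambda^2>0$, so every gauge orbit has points with $r=2$.

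\medskip\noindent{\bf Uniform field: gauge dependence of $g$.} Let $\Pi=\eta+uu$ and $F_\perp=\Pi F\Pi$. Since $s=\Pi\ell\Pi$, any variation of the variables gives
\begin{equation}
\Pi\dot s\Pi=\Pi\dot\ell\Pi-\dot u\wedge k .
\end{equation}
For $X_1$ we have $\dot u=(q/M)\Pi Fv$. Using (\ref{avg}) we obtain, in any field,
\begin{gather}
\langle X_1x\rangle=Eu,\qquad\langle X_1P\rangle=qEFu,\nonumber\\
\Pi\langle X_1s\rangle\Pi=\frac q2\Big(\frac\kappa m-\frac EM\Big)[F_\perp,s].\label{slow}
\end{gather}

Now let $F$ be uniform. The flow $X_T$ is
\begin{equation}
\dot x=P,\quad\dot P=qFP,\quad\dot v=qFv,\quad\dot\ell=q[F,\ell].
\end{equation}
So $\{D,T\}=0$ and $X_Ts=q[F,s]$. The BMT equation per unit proper time is $\Pi\dot s\Pi=(gq/2m)[F_\perp,s]$. Thus the gauge $e_2=0$ gives $g=2$, while by (\ref{slow}) the gauge $e_1=0$ gives, on average, $g=\kappa-1$. No redefinition of the spin removes this discrepancy.

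\medskip\noindent{\bf Proposition.} {\it Let $\kappa\ne3$. In the theory $e_1T+e_2D$ in a uniform field, $\tilde x$ and $s$ have no deformation with only one-parameter ambiguity. More precisely, there are no ${\bf x}$, ${\bf s}$ and $\nu$, smooth in $F$, with ${\bf x}=\tilde x$ and ${\bf s}=s$ at $F=0$, such that $X_D-\nu X_T$ annihilates ${\bf x}$ and ${\bf s}$ on the constraint surface.}

\medskip
At $F=0$ the condition on $\tilde x$ gives $\nu=\epsilon/m$. The vector field $G_0=X_D-\nu X_T$ then rotates $y$ and $k$ at fixed $\tilde x,P,s$, so its orbits are closed. Both free flows annihilate $s$ identically. Therefore neither the correction to $\nu$ nor the displacement of the constraint surface enters the first-order condition
\begin{equation}
G_0s^{(1)}+\Big(X_D^{(1)}-\frac\epsilon mX_T^{(1)}\Big)s=0,
\end{equation}
where the superscript marks the part linear in $F$. Averaging over a closed orbit removes the first term. Projecting the rest with $\Pi$ gives
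\begin{equation}
(\kappa-3)\frac{q\epsilon}{2m}[F_\perp,s]=0,
\end{equation}
which is false for generic $F$ and $s$. $\blacksquare$

This does not contradict the spin equation of \cite{D1}, which is stated up to $O(\hbar^2)$. However, the $e_2$-dependent term kept there is itself of order $\hbar^2$, and the discarded terms change its coefficient. So that equation does not establish a gauge-invariant value of $g$.

\medskip\noindent{\bf Arbitrary field.} We keep $D$ and replace $T$ by the action variable of the {\it Zitterbewegung}. Call a function or tensor field {\it local} if it is a Lorentz-covariant polynomial in $F$ and its derivatives at $x$, with coefficients smooth in $(P,\ell)$.

\medskip\noindent{\bf Theorem 2.} {\it Let $F=dA$ be smooth and bounded, together with all its derivatives. Fix $\kappa$, an integer $N\ge3$, and a compact set of values of $(P,\ell)$, with $x$ arbitrary. For sufficiently small $\epsilon$ there are functions ${\cal D}$ and $I$ on a neighborhood of this region with the following properties. All estimates are uniform.

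(a) $\{{\cal D},I\}=0$ exactly, and the flow of $I$ is $2\pi$-periodic. The Hamiltonian
\begin{equation}\label{H}
H=e_1(I-\epsilon)+e_2{\cal D}
\end{equation}
has as many gauge symmetries as the free model, and a ten-dimensional physical phase space. The coordinate $x$ has no observable trajectory. For $F=0$ the constraints are equivalent to $T=D=0$.

(b) There are local functions $I_n$, independent of $N$, such that
\begin{equation}\label{ser}
{\cal D}=D+O(\epsilon^N),\quad I=\epsilon E+\sum_{n=2}^{N-1}\epsilon^nI_n+O(\epsilon^N).
\end{equation}

(c) There are variables ${\bf x}=\tilde x+O(\epsilon^2)$, ${\bf P}=P+O(\epsilon)$ and ${\bf s}=s+O(\epsilon)$ that commute exactly with $I$. Let ${\bf u}={\bf P}/\sqrt{-{\bf P}^2}$, ${\bf S}^\mu=\frac12\varepsilon^{\mu\nu\alpha\beta}{\bf u}_\nu{\bf s}_{\alpha\beta}$ and $d\bar\tau=\epsilon e_2d\tau$. Then, up to terms $O(\epsilon)$,
\begin{gather}
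\frac{d{\bf x}}{d\bar\tau}={\bf u},\qquad\frac{d{\bf P}}{d\bar\tau}=qF{\bf u},\nonumber\\
\frac{d{\bf S}}{d\bar\tau}=\frac qm\Big[\frac g2F{\bf S}+\Big(\frac g2-1\Big){\bf u}\,({\bf u}F{\bf S})\Big],\label{bmt}
\end{gather}
with $F=F({\bf x})$ and $g=\kappa-1$.

(d) For $\kappa=3$, that is $g=2$, we have $T=O(\epsilon^2)$ on the constraint surface of (\ref{H}).}

\medskip\noindent{\it Step 1. Normal form.} Let $\rho_\varphi$ be the flow of $R$. For a tensor field $Z$ with zero average put
\begin{equation}
{\cal J}Z=\frac1{2\pi}\int_0^{2\pi}\varphi\,\rho_\varphi^*Z\,d\varphi .
\end{equation}
Then ${\cal L}_R{\cal J}Z=Z$ and $\langle{\cal J}Z\rangle=0$. The rotation fixes $x$ and is covariant, so averaging and ${\cal J}$ preserve locality. We have $RM=0$ and $[MR,W]=M{\cal L}_RW-(WM)R$. It follows that for a vector field $Z$ with zero average the equation $[MR,W]=Z$ has the local solution
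\begin{equation}\label{hom}
W=M^{-1}{\cal J}Z+M^{-2}\big(({\cal J}^2Z)M\big)R .
\end{equation}

First pull $X$ back by the shift $\psi_0:x\mapsto x+\epsilon k/M$. The $x$-component of the order-$\epsilon$ term becomes $Eu$. The average of this term is still $\langle X_1\rangle$.

Next, suppose the terms below order $\epsilon^n$ are $R$-invariant. Let $Z$ be the zero-average part of the coefficient of $\epsilon^n$, and define $W_n$ by (\ref{hom}). Pulling back by the time-one flow $\psi_n$ of $\epsilon^nW_n$ adds $[W_n,MR]=-Z$ to this coefficient and makes it invariant.

By induction we obtain a formal map $\psi=\psi_0\circ\psi_1\circ\cdots$ with local generators, such that
\begin{equation}\label{nf}
X'=\psi^*X=MR+\epsilon\langle X_1\rangle+\cdots
\end{equation}
is $R$-invariant to all orders. Note that $W_1x=0$. For $F=0$ we have exactly $\psi_0^*X=MR+\epsilon Eu^\mu\partial_\mu$, so all $W_n$ vanish.

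\medskip\noindent{\it Step 2. Invariance of $\psi^*\Omega$ and $\psi^*D$.} The field $X'$ preserves $\psi^*\Omega$ and commutes with averaging. So it also preserves $\psi^*\Omega-\langle\psi^*\Omega\rangle$. If this series were nonzero, its lowest coefficient $\beta$ would have zero average and satisfy
\begin{equation}
0={\cal L}_{MR}\beta=M{\cal L}_R\beta+dM\wedge i_R\beta .
\end{equation}
Contraction with $R$ gives ${\cal L}_Ri_R\beta=0$, and hence $i_R\beta=0$, since its average is zero. Then ${\cal L}_R\beta=0$, so $\beta=0$. Thus $\psi^*\Omega$ is invariant. Likewise $X'\psi^*D=0$ implies that $\psi^*D$ is invariant.

\medskip\noindent{\it Step 3. An exact symmetry.} Enlarge the given region to an $R$-invariant one, still bounded in $(P,\ell)$. There the $W_n$ are bounded with all derivatives. So for small $\epsilon$ the map $\Psi=\psi_0\circ\cdots\circ\psi_N$ is a diffeomorphism onto its image, and it is $O(\epsilon)$-close to the identity.

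Put $\bar\Omega=\langle\Psi^*\Omega\rangle$. By Step 2 the closed form $\beta=\Psi^*\Omega-\bar\Omega$ is $O(\epsilon^{N+1})$. It has zero average, so Cartan's formula gives
\begin{equation}
\beta=d\gamma,\qquad\gamma=i_R{\cal J}\beta=O(\epsilon^{N+1}).
\end{equation}
The inverse of $\Omega$ is $O(\epsilon^{-1})$. Hence the forms $\Omega_t=\bar\Omega+t\,d\gamma$, $0\le t\le1$, are nondegenerate, with inverses $O(\epsilon^{-1})$.

Define $Z_t=O(\epsilon^N)$ by $i_{Z_t}\Omega_t=-\gamma$, and let $\mu_t$ be its flow. Then $\frac d{dt}\mu_t^*\Omega_t=0$. So $\chi=\Psi\circ\mu_1$ satisfies
\begin{equation}
\chi^*\Omega=\bar\Omega
\end{equation}
exactly. All these estimates hold with derivatives. We now define ${\cal D}$ and $I$ by
\begin{equation}\label{def}
\chi^*{\cal D}=\langle\chi^*D\rangle,\qquad\chi^*I=\lambda\epsilon-\langle\chi^*\theta\rangle(R).
\end{equation}
The form $\langle\chi^*\theta\rangle$ is an invariant primitive of $\bar\Omega$. Therefore $i_R\bar\Omega=d\chi^*I$, and the Hamiltonian vector field of $\chi^*I$ is $-R$. Since $\chi^*{\cal D}$ is invariant, $\{{\cal D},I\}=0$.

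\medskip\noindent{\it Step 4. Proof of (a) and (b).} We have $D=O(\epsilon)$ and $\mu_1={\rm id}+O(\epsilon^N)$. So Step 2 gives ${\cal D}=D+O(\epsilon^{N+1})$.

The quantity $\langle\chi^*\theta\rangle(R)$ is $1/2\pi$ times the integral of $\theta$ over the image under $\chi$ of an $R$-orbit. Over the $R$-orbit itself we get $\epsilon\langle\vartheta\rangle(R)=-\epsilon(E-\lambda)$. Indeed, at fixed $u$ the differential of $\langle\vartheta\rangle(R)$ is $-dE$, and this function vanishes at the fixed point $y=k=0$, where $E=\lambda$.

By Stokes' theorem, the difference of the two integrals is the integral of $\Omega$ over the cylinder swept out by the flows that compose $\chi$. The part due to $\mu_1$ is $O(\epsilon^N)$. The Taylor coefficients of the rest are built from $\Omega$, $k/M$ and the $W_n$, so they are local. They start at order $\epsilon^2$, because the displacement is $O(\epsilon)$ and $i_R\Omega=O(\epsilon)$. Composing with $\chi^{-1}$ proves (b).

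The constraints ${\cal D}=0$, $I=\epsilon$ thus say $M=m+O(\epsilon)$, $E=1+O(\epsilon)$. They are independent and commute, so they generate two gauge symmetries and leave $14-4=10$ dimensions. The third symmetry, acting on $\omega,\pi$ at fixed $\ell$, is untouched. The gauge directions project onto $u+O(\epsilon)$ and $y+O(\epsilon)$, so every orbit has points with $r=2$.

For $F=0$ the form $\psi_0^*\Omega$ is polynomial in $\epsilon$, so it is exactly invariant by Step 2. Then $\chi=\psi_0$, ${\cal D}=D$ and $I=\epsilon E$. This completes (a).

\medskip\noindent{\it Step 5. Proof of (c).} Put ${\bf x}=x\circ\chi^{-1}$, ${\bf P}=P\circ\chi^{-1}$ and ${\bf s}=s\circ\chi^{-1}$. They commute with $I$ because $R$ fixes $x,P,s$. Since $W_1x=0$, we have ${\bf x}=\tilde x+O(\epsilon^2)$.

The Hamiltonian vector field of $\chi^*{\cal D}$ differs from $\Psi^*X$ by $O(\epsilon^N)$, so it equals $MR+\epsilon\langle X_1\rangle+O(\epsilon^2)$. Equations (\ref{slow}), with $M=m+O(\epsilon)$ and $E=1+O(\epsilon)$, give the first line of (\ref{bmt}). They also give the part of $d{\bf S}/d\bar\tau$ orthogonal to ${\bf u}$, namely $(\kappa-1)(q/2m)F_\perp{\bf S}$. The remaining part follows by differentiating ${\bf uS}=0$. The sum is the second line of (\ref{bmt}).

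\medskip\noindent{\it Step 6. Proof of (d).} Equations (\ref{flow}) give
\begin{equation}
XT=q\epsilon^2\Big(\frac\kappa{4m}P^\rho-\frac12v^\rho\Big)\partial_\rho F\cdot\ell .
\end{equation}
By (\ref{avg}) and $dF=0$ we have $\langle v^\rho\partial_\rho F\cdot\ell\rangle=\frac32Eu^\rho\partial_\rho F\cdot s$. Hence
\begin{equation}\label{anom}
\langle XT\rangle=\frac{q\epsilon^2}4\Big(\frac{\kappa M}m-3E\Big)u^\rho\partial_\rho F\cdot s .
\end{equation}

Let $\hat I=\epsilon E+\sum\epsilon^nI_n$ be the full formal series. By Step 2 it commutes with $D$. So $X$ annihilates $\hat M=(\epsilon m-D)/\hat I=M+O(\epsilon)$. Write
\begin{equation}\label{t}
T+\tfrac12(\hat M^2-m^2)=\epsilon t_1+\epsilon^2t_2+\cdots,
\end{equation}
where the $t_n$ are local and vanish for $F=0$.

Apply $X$ to (\ref{t}). At order $\epsilon$ we get $Rt_1=0$. The average of the order-$\epsilon^2$ equation is $\langle X_1\rangle t_1=\langle XT\rangle/\epsilon^2$. The flow $\langle X_1\rangle$ preserves $M$ and $E$, which are the leading terms of conserved series. For $\kappa=3$, Eq.~(\ref{anom}) then shows that $t_1$ is constant along this flow on the surface $M=m$, $E=1$.

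Any finite jet of $F$ at a point belongs to some compactly supported field. For such a field the timelike trajectory of $\langle X_1\rangle$ leaves the support, and there $t_1=0$. So $t_1$ vanishes identically on $M=m$, $E=1$. On the constraint surface of (\ref{H}) we therefore have $t_1=O(\epsilon)$, and $\hat M=m+O(\epsilon^2)$ by (\ref{ser}). Equation (\ref{t}) gives $T=O(\epsilon^2)$. $\blacksquare$

\section{Conclusion. Pseudo-classical mechanics in external fields}
{\it The iteration procedure.} For $\kappa=3$, Theorem 2 carries out the iteration proposed in \cite{D2} to every order. In the formal series the Dirac constraint needs only one correction, the Pauli term of order $\hbar^2$. The mass-shell constraint is corrected from order $\hbar^2$ on. The value $\kappa=3$ appears in two separate calculations: the spin precession (\ref{slow}) in a uniform field, and the averaged bracket (\ref{anom}) in a non-uniform one.

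{\it Locality.} For $q\neq0$ the series $\hat I$ does not terminate, even at first order in a vacuum field. Otherwise its part $\hat I^{(1)}$ linear in $F$ would be local, and $qA\dot x-e_1\hat I^{(1)}-e_2D^{(1)}$ would be a local vertex of charge $q$. It would be consistent, since the constraints would commute to first order. This contradicts Theorem 1, because $r=2$. So the electron without a trajectory can be local to every finite order in $\hbar$, but no exactly local version exists.

{\it Position and Zitterbewegung.} The oscillation of $x$ remains pure gauge in an arbitrary field. The variable ${\bf x}$ extends the classical analog of the Foldy-Wouthuysen position \cite{FW}, introduced in \cite{D1}, and is exactly invariant under the flow of $I$. Its only ambiguity is reparametrization.

{\it Gyromagnetic ratio.} The substitution of Dirac matrices for $\ell^{AB}$ turns $D$ with $\kappa=0$ into the Dirac equation, which has $g=2$. The classical model with this constraint has $g=-1$. The reason is the identity (\ref{pl}): it makes the charge circulate opposite to the spin, and the Dirac matrices do not obey it. A negative moment is also known for Majorana's infinite-component equation, which rests on the same algebra \cite{BK}. In the model (\ref{H}) one can thus keep the minimal Dirac constraint or have classical $g=2$, but not both.

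{\it Scope.} Theorem 1 concerns commuting variables and interactions that have a smooth free limit. It does not exclude couplings restricted to a special class of fields, such as the uniform ones, or couplings evaluated at a different point, as in \cite{KR}. Theorem 2 requires small $\hbar$ at fixed field and bounded momenta. We make no claim that the series $\hat I$ converges, and we have not constructed its gravitational counterpart.

\end{document}
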